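\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Weak commutativity and nilpotent actions]{Weak commutativity, commutators, and nilpotent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sidki's weak commutativity group $\X(G)$ is an extension of a subgroup of $G\times G\times G$ by a module $W$ over the abelianisation $Q$ of $G$. Using a spectral sequence, Bridson and Kochloukova proved that if $G$ is finitely generated, then $Q$ acts nilpotently on $W$ modulo a submodule controlled by the tensor square of $G'/G''$. We give a short proof that uses only the defining relations of $\X(G)$. It identifies a suitable submodule $W_0$ and shows that $(q-1)^2$ annihilates $W/W_0$ for all $q\in Q$, whether or not $G$ is finitely generated. We recover the applications to virtual nilpotence, growth and Dehn functions, and we show that $\X(G)$ is $(2n+2)$-Engel for every $n$-Engel group $G$.
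\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group and let $g\mapsto\ol g$ be an isomorphism onto a second copy $\ol G$. The weak commutativity group, introduced by Sidki in \cite{Said}, is
$$\X(G)=\langle\, G,\ol G \mid [g,\ol g]=1 \text{ for all } g\in G\,\rangle .$$
Its basic normal subgroups are $L=\langle g^{-1}\ol g : g\in G\rangle$, $D=[G,\ol G]$ and $W=D\cap L$. The quotient $\X(G)/W$ embeds in $G\times G\times G$, while $W$ is abelian and conjugation makes it a module over $\Z Q$, where $Q=G/G'$. To pass information from $G$ to $\X(G)$, one has to understand this module.

Write $A=G'/G''$, let $Q_0=\{(q,q^{-1}) : q\in Q\}$, and consider the module of co-invariants
$$M=(A\otimes_\Z A)_{Q_0}=A\otimes_{\Z Q}A,$$
with $Q$ acting by conjugation on the first factor. The central result of Bridson and Kochloukova's paper \cite[Theorem C]{BK} states that if $G$ is finitely generated, then $W$ has a submodule $W_0$ that is a subquotient of $M$ and is such that $Q$ acts nilpotently on $W/W_0$. Our purpose is to give an elementary proof of this theorem, in the following stronger form. We write $I$ for the augmentation ideal of $\Z Q$.

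\begin{thmA}\label{t:main}
Let $G$ be any group. Then $W_0:=[\,[L,G],[L,\ol G]\,]$ is a $\Z Q$-submodule of $W$, and:
\begin{enumerate}
\item $W_0$ is a quotient of $M$;
\item $W(q-1)^2\subseteq W_0$ for every $q\in Q$;
\item if $Q$ can be generated by $r$ elements, then $WI^{r+1}\subseteq W_0$; in particular, $Q$ acts nilpotently on $W/W_0$.
\end{enumerate}
\end{thmA}

The proof in \cite{BK}, which is the only earlier one that we know of, treats $W\cap L'$ and $WL'/L'$ separately. The first is a quotient of $H_2(L/W,\Z)$, which is analysed by means of the Lyndon--Hochschild--Serre spectral sequence and the K\"unneth formula. The second is handled using the description of $L/L'$ as a quotient of the augmentation ideal of $\Z G$, together with its finite generation \cite{Said}, \cite{LO}. Our proof involves neither homology nor $L/L'$. The map $M\to W_0$ is a commutator pairing, (2) comes from expanding the element $(hg)^{-1}\ol{hg}$ in two ways, and (3) follows from (2) by the pigeonhole principle. No previous result about $\X(G)$ is assumed.

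The subgroups $[L,G]$ and $[L,\ol G]$, and the inclusion $W_0\le W$, go back to Sidki \cite[Section 4.1]{Said}. The work closest to our argument is that of Bastos, de Oliveira and Ortega \cite{BOO}, who use $W_0$ (their $L_{1,2}$) to bound the exponent of $R=[L,G,\ol G]$. They observe that the commutator pairing is bilinear and that $[x,g,\ol h]$ is multiplicative in $x\in L$ modulo $W_0$ \cite[Lemmas 2.3 and 2.4]{BOO}, but they do not derive the structure theorem. Our Lemma \ref{l:key} could also be obtained by combining their second observation with the theorem of Kochloukova and Mendon\c{c}a that $R=1$ when $G$ has two generators \cite[Section 9]{KM}. The direct proof given here is shorter and needs neither result.

For completeness, we also derive the main applications of the structure theorem, following the strategy of \cite{BK}. The first is \cite[Theorem D]{BK}; the nilpotent case is due to Gupta, Rocco and Sidki \cite{GRS}.

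\begin{corA}\label{c:nilp}
The class of finitely generated virtually nilpotent groups is closed under $\X$.
\end{corA}

Because Theorem \ref{t:main}(2) holds for all groups, we can remove the hypothesis of finite generation from \cite[Theorem E]{BK}, and with it the appeal to Gruenberg's theorem on soluble Engel groups.

\begin{corA}\label{c:engel}
If $G$ is $n$-Engel and $G/G''$ is $k$-Engel, then $\X(G)$ is $(n+k+2)$-Engel. In particular, $\X(G)$ is $(2n+2)$-Engel whenever $G$ is $n$-Engel.
\end{corA}

When $G/G''$ is nilpotent of class $d$ one can take $k=d$. This improves on the bound $n+d+s+3$ of \cite{BK}, where $s$ is the nilpotency class of the action of $G$ on $L/L'$. The remaining applications are \cite[Theorem G and Corollary L]{BK}. We write $\delta_G$ for the Dehn function of $G$.

\begin{corA}\label{c:dehn}
Suppose that $G$ is finitely presented and $G/G''$ is virtually nilpotent. Then $\delta_G\preceq\delta_{\X(G)}\preceq\delta_G^{\,N}$ for some integer $N$.
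\end{corA}

\begin{corA}\label{c:growth}
For finitely generated $G$, the groups $G$ and $\X(G)$ have the same growth type (polynomial, intermediate or exponential).
\end{corA}

Section \ref{s:prelim} sets up the notation and Section \ref{s:W} proves Theorem \ref{t:main}. The four corollaries are deduced, in order, in Sections \ref{s:nilp} to \ref{s:growth}.

\section{Preliminaries}\label{s:prelim}

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. The identities
\begin{equation}\label{e:comm}
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z
\end{equation}
hold in any group. They imply that $[H,K]$ is normalised by each of the subgroups $H$ and $K$.

\subsection{The subgroups $L$, $D$ and $W$}

For $g\in G$, put $\ell_g=g^{-1}\ol g=\ol g\,g^{-1}$, and note that $\ell_g^{-1}=\ell_{g^{-1}}$. The two expressions for $\ell_g$ give, for all $u,x,y\in G$,
\begin{equation}\label{e:translate}
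\ell_{ux}=x^{-1}\ell_u\,\ol x,\qquad \ell_{yu}=\ol y\,\ell_u\,y^{-1}.
\end{equation}
In particular $\ell_u^x=\ell_{ux}\ell_x^{-1}$, so $G$ normalises $L$. Hence $L$ is normal and $\X(G)=LG=L\ol G$. Define
$$\rho:\X(G)\to G\times G\times G,\qquad \rho(g)=(g,g,1),\quad \rho(\ol g)=(1,g,g).$$
The middle coordinate of $\rho$ has kernel $L$, and the pair of outer coordinates has kernel $D$. Thus $\ker\rho=W$.

The following lemma is due to Sidki \cite[Lemma 4.1.6]{Said}; for the proof, compare \cite[Section 1]{BK1}.

\begin{lemma}\label{l:DL}
$[D,L]=1$.
\end{lemma}

\begin{proof}
Applying the formulae \eqref{e:translate} in the two possible orders gives
$$\ol y\,x^{-1}\,\ell_u\,\ol x\,y^{-1}=\ell_{yux}=x^{-1}\ol y\,\ell_u\,y^{-1}\ol x,$$
that is, $[\ol y,x^{-1}]\,\ell_u=\ell_u\,[y,\ol x^{-1}]$. Setting $u=1$ shows that the two commutators are equal. So each generator $[\ol y,x^{-1}]$ of $D$ commutes with each generator $\ell_u$ of $L$.
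\end{proof}

\subsection{The module structure}

By Lemma \ref{l:DL}, $W$ is central in $DL$. It is therefore a right module over $\X(G)/DL\cong Q$, and $g$ and $\ol g$ act on it in the same way. If $x\in\X(G)$ has image $q\in Q$, then $w(q-1)=[w,x]$ for all $w\in W$.

\section{The $\Z Q$-module $W$}\label{s:W}

Let $L_1=[L,G]$ and $L_2=[L,\ol G]$, so that $W_0=[L_1,L_2]$. The subgroups $L_1$ and $L_2$ lie in $L$, and they are normal in $\X(G)=LG=L\ol G$. From $\rho(\ell_h)=(h^{-1},1,h)$ we get
$$\rho(L_1)=G'\times1\times1,\qquad \rho(L_2)=1\times1\times G'.$$
These two groups commute. Hence the normal subgroup $W_0$ lies in $W$, and so is a submodule.

\begin{lemma}\label{l:pairing}
There is an epimorphism of $\Z Q$-modules $M\to W_0$.
\end{lemma}

\begin{proof}
Given $a,b\in G'$, choose $x\in L_1$ and $y\in L_2$ with $\rho(x)=(a,1,1)$ and $\rho(y)=(1,1,b)$, and set $\beta(a,b)=[x,y]\in W$. Because $W$ is central in $L$, this does not depend on the choices and, by \eqref{e:comm}, it is a homomorphism in each variable. So $\beta$ induces a homomorphism $A\otimes_\Z A\to W$, whose image is $[L_1,L_2]=W_0$. Conjugating $x$ and $y$ first by $g$ and then by $\ol g$, we find that
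$$\beta(a^g,b)=\beta(a,b)^g=\beta(a,b)^{\ol g}=\beta(a,b^g).$$
Thus the homomorphism is $Q$-equivariant and factors through $A\otimes_{\Z Q}A=M$.
\end{proof}

\begin{lemma}\label{l:key}
$[x,g,\ol g]\in W_0$ for all $x\in L$ and $g\in G$.
\end{lemma}

\begin{proof}
Fix $g$, and let $h\in G$. By \eqref{e:translate} we have $\ell_h^g\,\ell_g=\ell_{hg}=\ell_h\,(h\ell_gh^{-1})$, so
$$[\ell_h,g]=(h\ell_gh^{-1})\,\ell_g^{-1}.$$
Now $\ell_g$ commutes with $\ol g$ and with $D$, hence with $h^{-1}\ol g h=\ol g\,[\ol g,h]$. So $\ol g$ commutes with both $\ell_g$ and $h\ell_gh^{-1}$, and therefore with $[\ell_h,g]$.

Let $C\le\X(G)$ be the subgroup of elements that centralise $\langle\ol g,L_2\rangle$ modulo $W_0$. As $[\ell_h,g]$ lies in $L_1$ and commutes with $\ol g$, it lies in $C$. Also, $L$ normalises $\langle\ol g,L_2\rangle$, because $[L,\ol g]\subseteq L_2$; hence $L$ normalises $C$. Every $x\in L$ is a product of elements $\ell_h$, so the identity $[xy,g]=[x,g]^y[y,g]$ shows that $[x,g]\in C$ for all $x\in L$. In particular, $[x,g,\ol g]\in W_0$.
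\end{proof}

\subsection*{Proof of Theorem \ref{t:main}}
Part (1) is Lemma \ref{l:pairing}. If $w\in W\le L$ and $q=gG'$, then $w(q-1)^2=[w,g,\ol g]$, so (2) follows from Lemma \ref{l:key}. Finally, if $q_1,\dots,q_r$ generate $Q$, then the ideal $I^{r+1}$ of the commutative ring $\Z Q$ is generated by products of $r+1$ factors of the form $q_i-1$. Each such product has a repeated factor, so (3) follows from (2). \qed

\medskip
The exponent in (2) is optimal, and the one in (3) is nearly so, as Sidki's example of elementary abelian $2$-groups shows.

\begin{example}
Let $G=(\Z/2)^r$ with $r\ge3$, so that $M=0$. Let $J$ be the augmentation ideal of $\mathbb F_2G$. The map $g\mapsto g-1$ is a derivation and $(g-1)g=g-1$, so there is an epimorphism $\X(G)\to J\rtimes G$ that is the identity on $G$ and sends $\ell_g$ to $g-1$. Since $W$ contains $\X(G)'$, its image contains $J^2$. As $J^r\ne0$, we conclude that $WI^{r-2}\neq0$. In the same way, for an elementary abelian $2$-group of infinite rank the action of $Q$ on $W$ is not nilpotent.
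\end{example}

\section{Virtually nilpotent groups}\label{s:nilp}

The following consequence of Theorem \ref{t:main} refines \cite[Section 4]{BK}, where finite non-central factors are allowed in the filtration.

\begin{proposition}\label{p:central}
Let $G$ be finitely generated, with $G/G''$ virtually nilpotent. Then there is a normal subgroup $H$ of finite index in $\X(G)$, containing $W$, and a chain
$$W=U_0\ge U_1\ge\dots\ge U_k=1$$
of normal subgroups of $H$ such that $U_i/U_{i+1}$ is central in $H/U_{i+1}$ for all $i<k$. If $\X(G)/W$ is finitely presented, then each $U_i/U_{i+1}$ is finitely generated.
\end{proposition}

\begin{proof}
Choose a normal subgroup $T$ of finite index in $G$, containing $G''$, with $T/G''$ nilpotent, of class $c$ say. Let $Q_1$ be the image of $T$ in $Q$, and let $I_1$ be the augmentation ideal of $\Z Q_1$. As $[G',T]\le T$, we have $AI_1^{c+1}=0$, whence $MI_1^{c+1}=0$. By Theorem \ref{t:main}, $WI_1^{k}=0$ for $k=r+c+2$, where $r$ is the number of generators of $Q$. Take $H$ to be the preimage of $Q_1$ in $\X(G)$, and put $U_i=WI_1^i$.

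If $\X(G)/W$ is finitely presented, then $W$ is the normal closure of a finite set. It is therefore finitely generated as a module over $\Z Q$, and hence over $\Z Q_1$. The ideal $I_1$ is finitely generated, so each $U_i/U_{i+1}$ is a finitely generated $\Z Q_1$-module with trivial action.
\end{proof}

\subsection*{Proof of Corollary \ref{c:nilp}}
Let $G$ be finitely generated and virtually nilpotent, and let $H$ be as in Proposition \ref{p:central}. Since $H/W$ embeds in $G\times G\times G$, it has a nilpotent subgroup $H_1/W$ of finite index. The chain $(U_i)$ shows that $W$ lies in the $k$-th term of the upper central series of $H_1$. So $H_1$ is nilpotent, and it has finite index in $\X(G)$. \qed

\section{Engel groups}\label{s:engel}

Put $[a,{}_0\,b]=a$ and $[a,{}_{n+1}\,b]=[[a,{}_n\,b],b]$. A group is \emph{$n$-Engel} if it satisfies the law $[a,{}_n\,b]=1$.

\subsection*{Proof of Corollary \ref{c:engel}}
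Let $a,b\in\X(G)$ and let $q$ be the image of $b$ in $Q$. As $G\times G\times G$ is $n$-Engel, $w=[a,{}_n\,b]$ lies in $W$. As $G/G''$ is $k$-Engel, $(q-1)^k$ annihilates $A$, and hence $M$. By parts (1) and (2) of Theorem \ref{t:main},
$$[a,{}_{n+k+2}\,b]=w(q-1)^{k+2}\in W_0(q-1)^k=0.$$
One can always take $k=n$. \qed

\section{Dehn functions}\label{s:dehn}

As usual, $f\preceq g$ means that $f(n)\le Kg(Kn+K)+Kn+K$ for some constant $K$. We normalise Dehn functions so that $\delta(n)\ge n$, which does not change their equivalence class. We use the standard facts that the Dehn function is unchanged, up to equivalence, on passing to a subgroup of finite index, and that it does not increase on passing to a retract. We also recall that, by van Kampen's Lemma, a word of length at most $n$ representing the identity is freely equal to a product of at most $\delta(n)$ conjugates of relators and their inverses, with conjugators of length $O(\delta(n))$.

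With this last bound on conjugators, Dison's theorem on coabelian subgroups specialises as follows. (For the finite presentability, see also \cite{BHMS}.)

\begin{theorem}[{\cite[Theorem A]{dison}}]\label{t:dison}
Let $G$ be finitely presented, and let $S\le G\times G\times G$ be a subgroup that contains $G'\times G'\times G'$ and projects onto each pair of factors. Then $S$ is finitely presented and $\delta_S\preceq\delta_G^{\,2s+2}$, where $s$ is the torsion-free rank of $(G\times G\times G)/S$.
\end{theorem}

The next lemma is a special case of a result from \cite{BBM}; we recall the argument, following \cite[Section 5]{BK}.

\begin{lemma}\label{l:centralDehn}
If $Z$ is a finitely generated central subgroup of $\Gamma$ and $\Gamma/Z$ is finitely presented, then $\Gamma$ is finitely presented and $\delta_\Gamma\preceq\delta_{\Gamma/Z}^{\,2}$.
\end{lemma}

\begin{proof}
Take finite presentations $\langle B\mid\mathcal R\rangle$ of $\Gamma/Z$ and $\langle Y\mid\mathcal S\rangle$ of $Z$, and write $\delta=\delta_{\Gamma/Z}$. Then $\Gamma$ is presented on $B\cup Y$ by $\mathcal S$, relations making $Y$ central, and relations equating each element of $\mathcal R$ with a word in $Y$. Given a word of length $n$ representing $1\in\Gamma$, move the letters of $Y$ to the right, using at most $n^2$ relations. Write the resulting prefix, a word in $B$, as a product of conjugates of relators as above. Replacing each relator by a word in $Y$ and moving this past its conjugator uses $O(\delta(n)^2)$ relations in all. What remains is a word of length $O(\delta(n))$ representing the identity in the abelian group $Z$, and this has area $O(\delta(n)^2)$.
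\end{proof}

\subsection*{Proof of Corollary \ref{c:dehn}}
The first inequality holds because $G$ is a retract of $\X(G)$. The image of $\rho$ projects onto each pair of factors, and it contains $\rho(L_1DL_2)=G'\times G'\times G'$. So, by Theorem \ref{t:dison}, $\X(G)/W$ is finitely presented with Dehn function $\preceq\delta_G^{\,2s+2}$. The same is true of $H/W$, where $H$ is given by Proposition \ref{p:central}. That proposition allows us to apply Lemma \ref{l:centralDehn} to each of the $k$ extensions $H/U_{i+1}\to H/U_i$. Therefore $H$, and with it $\X(G)$, is finitely presented with Dehn function $\preceq\delta_G^{\,N}$, where $N=2^k(2s+2)$. \qed

\section{Closure properties and growth}\label{s:growth}

We first recover the closure criterion \cite[Theorem K]{BK}.

\begin{proposition}\label{p:closure}
Let $\mathcal P$ be a class of finitely generated groups whose metabelian members are virtually nilpotent. Suppose that $\mathcal P$ is closed under quotients, finitely generated subgroups and finite direct products. Suppose also that a finitely generated group lies in $\mathcal P$ whenever a normal subgroup of finite index, or a quotient by a central subgroup, lies in $\mathcal P$. Then $G\in\mathcal P$ if and only if $\X(G)\in\mathcal P$.
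\end{proposition}

\begin{proof}
One direction holds because $G$ is a quotient of $\X(G)$. If $G\in\mathcal P$, then $G/G''$ is virtually nilpotent and Proposition \ref{p:central} applies. The group $H/U_0$ is a finitely generated subgroup of $G\times G\times G$, so it lies in $\mathcal P$. Hence so do $H/U_1,\dots,H/U_k=H$, and finally $\X(G)$.
\end{proof}

\begin{remark}
We do not claim the variant stated in \cite{BK} in which $\mathcal P$ is only closed under central extensions with finitely generated kernel. The factors $U_i/U_{i+1}$ need not be finitely generated: $W$ maps onto $H_2(G,\Z)$ (see \cite[Lemma 4.1.11]{Said} and \cite[Section 1]{BOO}), and this is not finitely generated when $G$ is the first Grigorchuk group \cite{Gr}.
\end{remark}

\subsection*{Proof of Corollary \ref{c:growth}}
A finitely generated group has polynomial growth if and only if it is virtually nilpotent \cite{Wolf}, \cite{Gromov}. By Corollary \ref{c:nilp}, then, $G$ has polynomial growth if and only if $\X(G)$ does. It remains to check that Proposition \ref{p:closure} applies to the class of groups of subexponential growth. The soluble groups in this class are virtually nilpotent \cite{Milnor}, \cite{Wolf}, and the only closure property that is not immediate concerns central extensions. This is \cite[Lemma 1.1]{zheng}, and it can be seen by the following variation on the argument in \cite[Section 9]{BK}.

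Let $Z$ be central in a finitely generated group $\Gamma$. Let $B(m)$ be the ball of radius $m$ in $\Gamma$, and let $v(m)$ be the size of its image in $\Gamma/Z$. Then $B(m)\subseteq\Sigma F$, where $|\Sigma|=v(m)$ and $F\subseteq Z$ is finite. Since $F$ is central, $|B(jm)|\le v(m)^j(j+1)^{|F|}$ for all $j$. So $\lim_n|B(n)|^{1/n}\le v(m)^{1/m}$ for every $m$, and the right-hand side tends to $1$ if $\Gamma/Z$ has subexponential growth. \qed

\end{document}
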